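\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{voi}[thm]{}

\begin{document}

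\title[Simultaneous stable degeneration]{Simultaneous stable degeneration of klt singularities over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14B07, 14D23, 14J45}
\keywords{Klt singularity, normalized volume, stable degeneration, non-reduced base, stratification}

\begin{abstract}
The valuation that minimizes the normalized volume degenerates a klt singularity to a K-semistable log Fano cone. This paper determines when these degenerations can be performed simultaneously in a family. The answer was known for seminormal parameter spaces. We show that every level set of the local volume has a canonical scheme structure, and that the resulting stratification represents the functor of simultaneous degenerations on all schemes. In particular a simultaneous degeneration is unique, and over a reduced base it exists exactly when the local volume is locally constant. In the absence of a boundary it preserves Koll\'ar's condition. Every affine scheme of finite type occurs as a stratum, already on a single hypersurface with canonical singularities.
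\end{abstract}

\maketitle

\section*{Introduction}

Chi Li \cite{Li} attached to each valuation centered at a klt singularity its normalized volume. The infimum of these numbers is the \emph{local volume} of the singularity. Through the work of several authors (\cite{Bl}, \cite{LX}, \cite{Xu}, \cite{XZ1}, \cite{XZ2}) we now know that the infimum is attained by a valuation that is unique up to scaling, and that its graded ring defines a K-semistable log Fano cone. This is the \emph{stable degeneration} of the singularity. To use it in deformation or moduli theory one must know for which families the degenerations of the fibers fit together, and artinian parameter spaces cannot be excluded.

The best result in this direction is due to Z.~Chen \cite{Ch}. He proved that, if the parameter space is seminormal and the local volume is constant, the ideals of the minimizing valuations form flat families. He deduced that the seminormalizations of the level sets of the volume solve the representability problem for seminormal test schemes (\cite{Ch}, Theorems 1.1 and 1.3). This leaves open the case of a reduced base that is not seminormal. It also leaves open both existence and uniqueness over a non-reduced base, where constancy of the volume carries little information.

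The same problem arises in the theory of instability. For Fano varieties the optimal degenerations form a $\Theta$-stratification (see \cite{HL}, \cite{BHLX}, \cite{LXZ}). Odaka has introduced a version of that notion for degenerations of higher rank \cite{O1}. He has conjectured, in the wider setting of germs of Fano fibrations, that the volume gives rise to such a stratification (\cite{O2}, Conjecture 3.9). This requires the strata to be subschemes over which the degenerations exist, and not merely subsets.

The purpose of this paper is to solve the representability problem, for klt pairs of any dimension. Consider a family of klt singularities over a scheme $S$ of finite type over a field of characteristic zero. We prove (Theorem \ref{T:main}):

\smallskip
\emph{Each level set $\{\nvol=c\}$ is the support of a closed subscheme $S_c$ of the open set $\{\nvol\ge c\}$, in such a way that, for an arbitrary morphism $T\to S$, the induced family has a simultaneous stable degeneration if and only if $T\to S$ factors through $\coprod_c S_c$. The simultaneous degeneration is then unique.}
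\smallskip

So Chen's theorem holds over every reduced base, and in general the question can be decided on infinitesimal neighborhoods of points. We also prove that the minimizing filtrations are open among the admissible ones. Openness and the closed immersion above are the two properties that define a $\Theta$-stratum. We establish them as statements about functors. We do not construct an algebraic stack of singularities, and we do not treat Fano fibrations of positive relative dimension.

The scheme structure has a geometric meaning. If the stratum through a point of a klt pair has embedding dimension $d$, then the stable degeneration at that point has ${\bf A}^d$ as a direct factor. The strata need not be seminormal or reduced: every affine scheme of finite type is the stratum of least volume on a suitable hypersurface.

Chen's theorem, over a smooth base, is an input of our proof. To go beyond it we describe the boundary by a multiderivation, which we call a \emph{bracket}. This turns the inequality ``the log discrepancy is at most one'' into a closed condition on filtrations, meaningful over any ring. We then isolate the minimizing filtrations in an inverse system of projective schemes, and show that they have no infinitesimal deformations.

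Some ingredients have well known antecedents. Pairs are described by maps from a power of the canonical sheaf to a line bundle in \cite{KP}, following Koll\'ar. Log discrepancies are computed by differential forms in \cite{Te} and \cite{XZ3}. Truncation to finitely many degrees is the method of \cite{HS}. The principle that uniqueness of an optimal degeneration excludes, in characteristic zero, infinitesimal automorphisms of negative weight is familiar from instability theory on algebraic stacks (\cite{HL}, Section 2). Testing a canonical construction on all infinitesimal neighborhoods is done for resolution algorithms in \cite{No}.

There are six sections. Section \ref{S:M} recalls the theory of minimizers and introduces brackets. Section \ref{S:F} defines families and their minimizing filtrations. Section \ref{S:P} contains the two local results on which the main theorem rests, and the theorem is proved in Section \ref{S:S}. In Section \ref{S:C} we study the resulting family of cones, and in Section \ref{S:V} the strata of a fixed pair.

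\section{Minimizers and brackets}\label{S:M}

\begin{voi}\label{V:conv}
All schemes are schemes over ${\bf Q}$, and $n\ge1$ is a fixed integer. A \emph{klt singularity} $x\in(X,\Delta)$ over a field $K$ consists of a geometrically normal algebraic $K$-scheme $X$ of pure dimension $n$, a point $x\in X(K)$, and an effective ${\bf Q}$-divisor $\Delta$ such that $(X,\Delta)$ is klt at $x$. We write $(R,\fm)$ for the local ring at $x$ and $A$ for the log discrepancy with respect to $(X,\Delta)$. For a real valuation $w$ over $K$ centered at $x$, put
$$\fa_\lambda(w)=\{f\in R: w(f)\ge\lambda\},\qquad h_w(\lambda)=\dim_K R/\fa_\lambda(w),$$
and $\vol(w)=\lim_{\lambda\to\infty} n!\,h_w(\lambda)/\lambda^n$. We call $h_w$ the \emph{Hilbert function} of $w$. The \emph{local volume} $\nvol(x)$ is the infimum of $A(w)^n\vol(w)$ over the valuations with $A(w)<\infty$.
\end{voi}

\begin{voi}\label{V:facts}
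We shall use the following known results.

(a) The local volume is positive, and there is exactly one valuation $v$ with $A(v)=1$ and $\vol(v)=\nvol(x)$. It is quasi-monomial (\cite{Li}, \cite{Bl}, \cite{Xu}, \cite{XZ1}). We call it \emph{the minimizer} and write $\fa_\lambda=\fa_\lambda(v)$.

(b) The domain $R_0=\gr_vR$ is a finitely generated $K$-algebra. Let $X_0=\Spec R_0$, with vertex $o$ and irrelevant ideal $\fm_0$. For a prime divisor $D$ through $x$, with ideal $J$, let $D_0$ be the divisorial part of the subscheme defined by the initial ideal $\ini(J)$. Define $\Delta_0$ from $\Delta$ by linearity. Then $o\in(X_0,\Delta_0)$ is a klt singularity. Its minimizer is the valuation $\wt$ that assigns to an element of $R_0$ the least degree of a non-zero homogeneous component (\cite{XZ2}, \cite{LX}). This last property expresses the K-semistability of the cone.

(c) There is a constant $C$ with $v\le C\ord_{\fm}$ on $R$ (the Izumi inequality of \cite{Li}).

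(d) The ideals $\fa_\lambda$, and hence the local volume, are compatible with extension of $K$. Indeed, by uniqueness the ideals of the minimizer over an algebraically closed extension $K'$ are invariant under $\mathrm{Aut}(K'/K)$, so they descend to $K$. This is also how the preceding statements pass from algebraically closed fields to arbitrary ones, which is the setting of \cite{Ch}.

(e) If $K$ is algebraically closed and $\tilde x\in\widetilde X\to X$ is a Galois cover of germs of degree $\rho$, \'etale in codimension one (with $\Delta=0$), then $\nvol(\tilde x)=\rho\,\nvol(x)$ (\cite{XZ1}, Theorem 1.3). A smooth point has local volume $n^n$.

By (b), the values of $v$ on $R\setminus\{0\}$ form a sequence $\Lambda=\{0=\lambda_0<\lambda_1<\cdots\}$ tending to infinity. It is determined by $h_v$, and $\fa_{\lambda_1}=\fm$.
\end{voi}

\begin{lem}\label{L:div}
(i) If the initial forms of $y_1,\dots,y_e\in\fm$ generate the algebra $R_0$, then $\fa_\lambda$ is generated by the monomials in the $y_j$ of value at least $\lambda$.

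(ii) If $J\subset R$ is an ideal and the initial forms of $h_1,\dots,h_q\in J$ generate $\ini(J)$, then $J\cap\fa_\lambda=\sum_j\fa_{\lambda-v(h_j)}h_j$.
\end{lem}

\begin{proof}
In each case the proposed ideal $\mathfrak b$ is contained in the given one. Subtracting initial terms repeatedly, we see that the given one is contained in $\mathfrak b+\fa_\mu$ for every $\mu$. By \ref{V:facts}(c) and Krull's intersection theorem it is contained in $\mathfrak b$.
\end{proof}

\begin{voi}\label{V:br}
\emph{Brackets.} Let $P$ be an algebra over a ring $B$. A \emph{bracket of index $i$} on $P$ is a $B$-multilinear map $\psi:P^{ni}\to P$ that is a derivation in each variable and is alternating in each of the $i$ consecutive blocks of $n$ variables. Equivalently, it is a $P$-linear map $(\Omega^n_{P/B})^{\otimes i}\to P$. The brackets of index $i$ form a $P$-module $M_i(P)$, and there are products $M_i(P)\times M_j(P)\to M_{i+j}(P)$.

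Since $R$ is normal, $M_i(R)$ is the stalk of $\cO_X(-iK_X)$. So a non-zero $\psi\in M_i(R)$ has an effective divisor, and $K_X+\frac1i\dv\psi$ is ${\bf Q}$-Cartier. Let $A_\psi$ denote the log discrepancy with respect to $(X,\frac1i\dv\psi)$. If $r\Delta$ is integral and $r(K_X+\Delta)$ is Cartier, there is a $\varphi\in M_r(R)$, unique up to a unit, with $\dv\varphi=r\Delta$. We fix such $r$ and $\varphi$; thus $A=A_\varphi$.
\end{voi}

\begin{lem}\label{L:A}
Let $w$ be a quasi-monomial valuation centered at $x$, and $0\neq\psi\in M_i(R)$. For all non-zero $f_1,\dots,f_{ni}\in R$,
$$w(\psi(f_1,\dots,f_{ni}))\ \ge\ \sum_j w(f_j)-iA_\psi(w),$$
and equality holds for some choice of the $f_j$.
\end{lem}

\begin{proof}
Choose a smooth model of $X$ and regular parameters $z_1,\dots,z_m$ at the center $\eta$ of $w$ in which $w$ is monomial. Complete them to \'etale coordinates by units $z_{m+1},\dots,z_n$ that lift a transcendence basis of $k(\eta)/K$. Put $\theta=d\log z_1\wedge\dots\wedge d\log z_n$. By the definition of the log discrepancy, $w(\psi(\theta^{\otimes i}))=-iA_\psi(w)$.

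The derivations $z_j\,\partial/\partial z_j$ preserve the monomial ideals in $z_1,\dots,z_m$, so they do not decrease $w$. Hence any form $d\log f_1\wedge\dots\wedge d\log f_n$ equals $u\theta$ with $w(u)\ge0$. This gives the inequality. Now write each $z_j$ as a quotient of elements of $R$ and expand $\theta^{\otimes i}$ multilinearly. Equality must hold for one of the terms.
\end{proof}

\begin{voi}\label{V:lead}
Apply the lemma to the minimizer, and put $\ord\psi=-iA_\psi(v)$. Then $\psi$ induces a non-zero bracket $\ini\psi$ on $R_0$, homogeneous of degree $\ord\psi$. As $R_0$ is a domain, $\ini$ is multiplicative and $\ord$ is additive. We put $\varphi_0=\ini\varphi$; it has degree $-r$.
\end{voi}

\begin{lem}\label{L:bdry}
We have $\dv\varphi_0=r\Delta_0$.
\end{lem}

\begin{proof}
First we prove $\dv\varphi_0\ge r\Delta_0$. Let $\mathfrak p$ be the homogeneous prime of a component of $\Delta_0$. Write $\Delta=\sum c_DD$, and consider one component $D$, with ideal $J$. Choose $h_1,\dots,h_q$ as in \ref{L:div}(ii), with $\ord_{\mathfrak p}(\ini h_1)$ minimal. This number is the coefficient of $\mathfrak p$ in $D_0$.

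The homogeneous ideal $(\ini h_1:\ini J)$ is not contained in $\mathfrak p$. So there is an $a\in R$ such that $\ini a\notin\mathfrak p$ and $\ini h_1$ divides $\ini(ah_l)$ for all $l$. By \ref{L:div}(ii),
$$ah_l\equiv\sum_j b_{lj}h_j \pmod{h_1R},\qquad v(b_{lj})>v(a)+v(h_l)-v(h_j).$$
The determinant $g=\det(a\delta_{lj}-b_{lj})$ therefore has initial form $(\ini a)^q$, and $gJ\subset h_1R$. Thus $u_D=g/h_1$ satisfies $\dv u_D\ge-D$, and $-\ord_{\mathfrak p}(\ini u_D)$ is the coefficient of $\mathfrak p$ in $D_0$.

Put $u=\prod u_D^{rc_D}$. Then $u\varphi$ has an effective divisor, so it is a bracket on $R$, and $(\ini u)\varphi_0$ is a bracket on $R_0$. Its order along $\mathfrak p$ is non-negative, which is the desired inequality.

Now $E=\frac1r\dv\varphi_0-\Delta_0$ is effective and ${\bf Q}$-Cartier. Since $\varphi_0$ has degree $-r$, Lemma \ref{L:A} on $X_0$ gives $A_{\varphi_0}(\wt)=1$. By \ref{V:facts}(b), the log discrepancy of $\wt$ with respect to $\Delta_0$ is also $1$. Hence $\wt(E)=0$. The components of $E$ are homogeneous and so pass through $o$. Therefore $E=0$.
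\end{proof}

\section{Families of klt singularities}\label{S:F}

From now on $S$ is a scheme of finite type over a field of characteristic zero, and $T$ is an arbitrary $S$-scheme.

\begin{Def}\label{D:fam}
A \emph{family of klt singularities} over $T$ is a four-tuple $\cX=(\pi:X\to T,\sigma,L,\varphi)$, where
\begin{itemize}
\item[(i)] $\pi$ is affine, flat and of finite presentation, with geometrically normal fibers of pure dimension $n$;
\item[(ii)] $\sigma$ is a section of $\pi$, whose ideal we denote by $I$;
\item[(iii)] $L$ is an invertible sheaf and $\varphi:(\Omega^n_{X/T})^{\otimes r}\to L$ is a homomorphism that is non-zero at the generic points of every fiber.
\end{itemize}
We require that, with $\Delta_t=\frac1r\dv\varphi_t$, each $\sigma(t)\in(X_t,\Delta_t)$ be a klt singularity. Its minimizer and local volume are denoted by $v_t$ and $\nvol(t)$.
\end{Def}

\begin{voi}\label{V:fam}
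We fix a family $\cX$ over $S$ and write $\cX_T$ for its pull-back to $T$. Only a neighborhood of the section will matter, so locally on $S$ we may assume that $L$ is trivial and $\varphi$ is a bracket.

A locally stable family of klt pairs $(X,\Delta)\to S$ with a section, in the sense of \cite{Ko} or \cite{Ch}, gives a family in our sense: take $L=\omega_{X/S}^{[r]}(r\Delta)$ with $r$ sufficiently divisible. Conversely, if $S$ is smooth, then $X$ is normal and $(X,\frac1r\dv\varphi)\to S$ is, near the section, a locally stable family of klt pairs.

The function $\nvol$ on $S$ is lower semicontinuous \cite{BL} and constructible \cite{Xu}. For a singular $S$ this follows by pulling back to a resolution of $S_{red}$ and using \ref{V:facts}(d). In particular $\nvol$ takes finitely many values, each set $\{\nvol\ge c\}$ is open, and $\{\nvol=c\}$ is closed in it.
\end{voi}

\begin{Def}\label{D:filt}
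An \emph{admissible filtration} of $\cX_T$ is a decreasing family $F=(F^\lambda)_{\lambda\in{\bf R}}$ of quasi-coherent ideals of $\cO=\cO_{X_T}$ such that:
\begin{itemize}
\item[(F1)] $F^\lambda=\cO$ for $\lambda\le0$, $F^\lambda\subset I$ for $\lambda>0$, and $F^\lambda F^\mu\subset F^{\lambda+\mu}$;
\item[(F2)] each $\cO/F^\lambda$ is finite and locally free over $T$;
\item[(F3)] $\varphi(F^{\mu_1},\dots,F^{\mu_{nr}})\subset F^{\mu_1+\dots+\mu_{nr}-r}L$.
\end{itemize}
It is \emph{minimizing at} $t\in T$ if, for all $\lambda$, the ideal $F^\lambda\cO_{X_t}$ is cosupported at $\sigma(t)$ and has stalk $\fa_\lambda(v_t)$. It is a \emph{minimizing filtration}, or a \emph{simultaneous stable degeneration}, if this holds at every $t$.
\end{Def}

\begin{voi}\label{V:gr}
By (F2), the ideals $F^\lambda$ commute with base change. Suppose that $\cO/F^\lambda$ has constant rank $h(\lambda)$, where $h$ is the Hilbert function of a minimizer with value set $\Lambda$. We then say that $F$ has \emph{Hilbert function} $h$. Comparing ranks, we get $F^\lambda=F^{\lambda_j}$ for $\lambda_{j-1}<\lambda\le\lambda_j$, and $F^{\lambda_1}=I$. In particular each $F^\lambda$ contains a power of $I$. The algebra $\gr F=\bigoplus_j F^{\lambda_j}/F^{\lambda_{j+1}}$ has finite locally free graded pieces and commutes with base change.

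Suppose that a filtration satisfies (F2) and induces the minimizers on the fibers. If $T$ is reduced, it is determined by its fibers, and (F1) and (F3) are automatic. Indeed, they hold on the fibers (by Lemma \ref{L:A} for (F3)), and a section of a locally free sheaf on $T$ that vanishes at every point is zero. We shall see in \ref{P:auto} that (F3) is also automatic over any locally noetherian base when there is no boundary. In general it is the condition that ties the filtration to the boundary.
\end{voi}

\begin{exa}
For $0\in({\bf A}^2_{y,z},\frac12\{y=0\})$ the minimizer is monomial, with $v(y)=1$ and $v(z)=\frac12$. Over $K[\eps]/(\eps^2)$, the substitution $y\mapsto y+\eps z$ carries the constant filtration to a different one that satisfies (F1) and (F2) and has the same fiber. So there would be no uniqueness without (F3).
\end{exa}

The next statement is the part of \cite{Ch}, Theorem 1.1, that we need.

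\begin{thm}[Chen]\label{T:chen}
Let $(X,\Delta)\to S$ be an affine locally stable family of klt pairs with a section. Assume that $S$ is seminormal and that $\nvol$ is locally constant. Then there is a filtration of $\cO_X$ by ideals cosupported on the section, with $S$-flat quotients, that induces the ideals $\fa_\lambda(v_s)$ on every fiber. Its graded algebra is of finite type over $S$.
\end{thm}

\begin{voi}\label{V:res}
Let $Z$ be a connected component of a level set of $\nvol$, with its reduced structure. Let $\widetilde Z\to Z$ be the disjoint union of resolutions of its irreducible components. By \ref{V:fam}, Theorem \ref{T:chen} applies locally on $\widetilde Z$. By \ref{V:gr} the local filtrations glue to a minimizing filtration of $\cX_{\widetilde Z}$. Consequently:

(i) all the valuations $v_s$, $s\in Z$, have the same Hilbert function $h$;

(ii) there is an $N\in\Lambda$ such that all their graded rings are generated in degrees at most $N$.
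\end{voi}

\section{Two properties of minimizing filtrations}\label{S:P}

In \ref{V:n}--\ref{P:rigid} we consider a single singularity over a field $K$, with the notation of Section \ref{S:M}.

\begin{voi}\label{V:n}
For $\delta>0$ let $\fn_{-\delta}$ be the space of $K$-derivations $D$ of $R_0$ that are homogeneous of degree $-\delta$ and satisfy
$$D(\varphi_0(f_1,\dots,f_{nr}))=\sum_j\varphi_0(f_1,\dots,Df_j,\dots,f_{nr}).$$
The sum $\fn=\bigoplus_{\delta>0}\fn_{-\delta}$ is a Lie algebra.
\end{voi}

\begin{lem}\label{L:neg}
If $D\in\fn_{-\delta}$ and $D(\fm_0)\subset\fm_0$, then $D=0$.
\end{lem}

\begin{proof}
The ring $R_0$ has no elements of negative degree, so $D$ is locally nilpotent. The automorphism $\exp D$ fixes $o$ and commutes with $\varphi_0$. By Lemma \ref{L:bdry} it preserves $\Delta_0$. By \ref{V:facts}(a) and (b) it preserves $\wt$. But if $f$ is homogeneous and $Df\ne0$, then $\wt((\exp D)f)<\wt(f)$.
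\end{proof}

\begin{voi}\label{V:T}
Let $\cT$ be the vector space of the systems $d=(d_\lambda:\fa_\lambda\to R/\fa_\lambda)_{\lambda\in{\bf R}}$ of $K$-linear maps such that:
\begin{itemize}
\item[(1)] $d_\mu f\equiv d_\lambda f \pmod{\fa_\mu}$ for $\mu\le\lambda$ and $f\in\fa_\lambda$;
\item[(2)] $d_{\lambda+\mu}(fg)=f\,d_\mu g+g\,d_\lambda f$ for $f\in\fa_\lambda$ and $g\in\fa_\mu$;
\item[(3)] $d_{\mu}\,\varphi(f_1,\dots,f_{nr})=\sum_j\varphi(f_1,\dots,d_{\mu_j}f_j,\dots,f_{nr})$ for $f_j\in\fa_{\mu_j}$ and $\mu=\sum\mu_j-r$.
\end{itemize}
The right-hand sides are well defined in the respective quotients (for (3), by Lemma \ref{L:A}). Taking $\mu=0$ in (2) shows that $d_\lambda$ is $R$-linear.

Consider the constant family $X\otimes K[\eps]$, where $\eps^2=0$, with the constant bracket and any section through $x$. Let $F$ be a minimizing filtration of it. By (F2) we have $F^\lambda\cap\eps R=\eps\fa_\lambda$, so
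$$F^\lambda=\{f+\eps g:\ f\in\fa_\lambda,\ g\equiv d_\lambda f \bmod \fa_\lambda\}$$
for unique linear maps $d_\lambda$. Since $F$ is decreasing and satisfies (F1) and (F3), the system $d$ belongs to $\cT$.
\end{voi}

\begin{pro}\label{P:rigid}
(i) We have $\dim\cT\le\dim\fn$.

(ii) The constant family over $K[\eps]$, with the constant section, has no minimizing filtration other than the constant one.
\end{pro}

\begin{proof}
Choose $y_1,\dots,y_e$ as in \ref{L:div}(i) and put $w_j=v(y_j)$. Let $0\ne d\in\cT$. By \ref{L:div}(i), (1) and (2), the classes $d_{w_j}y_j\in R/\fa_{w_j}$ are not all zero. A non-zero class in $R/\fa_\lambda$ has a well defined value, smaller than $\lambda$. Let $\delta>0$ be the largest of the numbers $w_j-v(d_{w_j}y_j)$. Only finitely many $\delta$ arise as $d$ varies. Applying (1) and (2) to monomials, we get
$$(4)\qquad d_\lambda(\fa_\lambda)\subset\fa_{\lambda-\delta}/\fa_\lambda\quad\text{for all }\lambda.$$
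By (1) and (4), $d$ induces a map $D:R_0\to R_0$ of degree $-\delta$. It is non-zero by the choice of $\delta$, and it lies in $\fn_{-\delta}$ by (2) and (3).

The conditions (4) thus define a finite filtration of $\cT$ whose successive quotients embed in distinct spaces $\fn_{-\delta}$. This proves (i).

In (ii), the inclusion $F^\lambda\subset I$ says that $d_\lambda(\fa_\lambda)\subset\fm/\fa_\lambda$ for $\lambda>0$. If $d$ were not zero, we would get $D\neq 0$ with $D(\fm_0)\subset\fm_0$, contrary to Lemma \ref{L:neg}.
\end{proof}

\begin{pro}\label{P:gen}
Let $T$ be the spectrum of a noetherian local ring, with closed point $t$. An admissible filtration $F$ of $\cX_T$ that is minimizing at $t$ is minimizing at every point, and $\nvol$ is then constant on $T$.
\end{pro}

\begin{proof}
The filtration has the Hilbert function $h$ of $v_t$. By Nakayama's lemma, applied in each degree, $G=\gr F$ is a finitely generated algebra.

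Let $t'\ne t$ be a point of $T$. Choose a discrete valuation ring $V$ of $k(t')$ dominating the local ring of the closure of $t'$. The graded pieces of $G\otimes V$ are finite free $V$-modules. Its special fiber is a domain, because $G\otimes k(t)$ is geometrically integral by \ref{V:facts}(d). Hence $G\otimes V$ is a domain (divide two non-zero elements by the largest possible powers of a uniformizer, and reduce). So $G'=G\otimes k(t')$ is a finitely generated domain.

Let $(R',\fm')$ be the local ring of $X_{t'}$ at $\sigma(t')$, and put $w(f)=\sup\{\lambda:f\in F^\lambda R'\}$. As $G'$ is a domain, $\mathfrak q=\{w=\infty\}$ is a prime ideal and $w$ is a valuation of $R'/\mathfrak q$. Since $\fm'^j\subset F^{j\lambda_1}R'$, the length of $R'/(\mathfrak q+\fm'^j)$ is at least $h(j\lambda_1)$, which grows like $j^n$. Therefore $\mathfrak q=0$.

The growth of $h$ also shows that $\gr_wR'=G'$ has dimension $n$. The transcendence degree of its fraction field is the sum of the rational rank of $w$ and the transcendence degree of the residue field of $w$. So $w$ is an Abhyankar valuation, and hence is quasi-monomial (\cite{JM}, Proposition 3.7).

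Now (F3) and the case of equality in Lemma \ref{L:A} give $A(w)\le1$. Moreover $\vol(w)=\nvol(t)$, since $h_w=h$. By lower semicontinuity,
$$\nvol(t')\le A(w)^n\vol(w)\le\nvol(t)\le\nvol(t').$$
Thus $A(w)=1$ and $w=v_{t'}$.
\end{proof}

\section{The stratification}\label{S:S}

\begin{voi}\label{V:setup}
Let $Z$ be a connected component of a level set $\{\nvol=c\}$, and let $h,\Lambda,N$ be as in \ref{V:res}. In \ref{V:P}--\ref{P:C} we replace $S$ by an open subscheme in which $Z$ is closed and is the whole set $\{\nvol=c\}$.
\end{voi}

\begin{voi}\label{V:P}
\emph{Truncations.} Let $M\in\Lambda$, $M\ge N$. An \emph{$M$-truncation} over $T$ is a decreasing family of ideals $(F^\lambda)_{\lambda\le M}$ of $\cO_{X_T}$ such that $\cO/F^\lambda$ is locally free of rank $h(\lambda)$, and such that (F1) and (F3) hold in the following form: the indices on the left-hand side are at most $M$, and the index on the right-hand side is replaced by its minimum with $M$. An admissible filtration with Hilbert function $h$ is the same thing as a compatible system of $M$-truncations.

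The functor of $M$-truncations is represented by a scheme $P_M$, proper over $S$. Indeed, as in \ref{V:gr}, a truncation consists of finitely many ideals, all containing $I^j$ if $j\lambda_1\ge M$. So it is a point of a finite product of Grassmannians of quotients of the coherent sheaf $\pi_*(\cO_X/I^j)$. It remains to impose that the kernels be ideals, be nested, and satisfy (F1) and (F3). Each of these conditions asks for the vanishing of a homomorphism from a quasi-coherent module to a finite locally free one, whose formation commutes with base change. So each defines a closed subscheme.

For $s\in Z$ the ideals of $v_s$ define a point $p_s\in P_N$, with residue field $k(s)$. Put $C=\{p_s:s\in Z\}$. By \ref{V:facts}(d), $C$ is the image of the morphism $\widetilde Z\to P_N$ given by \ref{V:res}. Since $\widetilde Z$ is proper over $S$, the set $C$ is closed.
\end{voi}

\begin{lem}\label{L:fiber}
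For every $M$, the morphism $P_M\to P_N$ is a closed immersion over an open neighborhood of $C$, and its image contains $C$.
\end{lem}

\begin{proof}
Let $s\in Z$ and let $B$ be a $k(s)$-algebra. Let $F$ be an $M$-truncation over $B$ with $F^\lambda=\fa_\lambda(v_s)\otimes B$ for $\lambda\le N$. In \ref{L:div}(i) we may take the $y_j$ of value at most $N$. Then (F1) gives $\fa_\lambda(v_s)\otimes B\subset F^\lambda$ for all $\lambda\le M$. The two quotients have the same rank, so equality holds.

Thus the scheme-theoretic fiber over $p_s$ is $\Spec k(p_s)$. A proper morphism with such a fiber is finite over a neighborhood of the point. By Nakayama's lemma it is a closed immersion over a smaller one.
\end{proof}

\begin{voi}\label{V:Q}
The scheme-theoretic images of the $P_M$ form a decreasing sequence of closed subschemes of the noetherian scheme $P_N$. So they are equal to a fixed subscheme $Q$ for all $M\ge M_0$. By Lemma \ref{L:fiber}, $C\subset Q$, and for $M\ge M_0$ the morphism $P_M\to Q$ is an isomorphism over an open neighborhood $U_M$ of $C$ in $Q$. Hence:

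\smallskip
$(\star)$ \emph{An admissible filtration of $\cX_T$ with Hilbert function $h$ defines a morphism $T\to Q$. Conversely, an $S$-morphism $T\to Q$ whose image lies in every $U_M$ comes from exactly one such filtration, and this filtration is minimizing at the points that map to $C$.}
\smallskip

A priori the sets $U_M$ could shrink as $M$ grows. The next result shows that this does no harm.
\end{voi}

\begin{pro}\label{P:C}
The set $C$ is open and closed in $Q$. Give it the structure of an open subscheme of $Q$. Then:

(i) for every $T\to S$ with image in $Z$, the minimizing filtrations of $\cX_T$ correspond bijectively to the $S$-morphisms $T\to C$;

(ii) $C\to S$ is a closed immersion with image $Z$.
\end{pro}

\begin{proof}
Let $p\in C$. The image of $\Spec\cO_{Q,p}$ lies in every $U_M$. By $(\star)$ we get an admissible filtration over $\Spec\cO_{Q,p}$ that is minimizing at $p$. By Proposition \ref{P:gen} it is minimizing at every generization $q$ of $p$, and $\nvol(q)=c$. Thus the image $s$ of $q$ lies in $Z$, and $q=p_s$ by \ref{V:facts}(d). So the closed set $C$ is stable under generization in the noetherian scheme $Q$, and hence is open.

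In the situation of (i), a minimizing filtration has Hilbert function $h$, and the morphism $T\to Q$ it defines has image in $C$. So (i) follows from $(\star)$.

The morphism $C\to S$ is proper and injective, with image $Z$. Its fiber over $s\in Z$ is the spectrum of a local artinian $k(s)$-algebra with residue field $k(s)$. By (i), the tangent vectors of this fiber are the minimizing filtrations of the constant family over $k(s)[\eps]$ with the constant section. By \ref{P:rigid}(ii) there is only one. Hence the fiber is $\Spec k(s)$, and (ii) follows as in Lemma \ref{L:fiber}.
\end{proof}

We return to the original $S$. For each value $c$, let $S_c$ be the union of the subschemes given by \ref{P:C}(ii) for the connected components of $\{\nvol=c\}$.

\begin{thm}\label{T:main}
Let $\cX$ be a family of klt singularities over a scheme $S$ of finite type over a field of characteristic zero. For each of the finitely many values $c$ of the local volume, $S_c$ is a closed subscheme of the open subscheme $\{\nvol\ge c\}$, with support $\{\nvol=c\}$. For an arbitrary morphism $T\to S$, the family $\cX_T$ has a minimizing filtration if and only if $T\to S$ factors through $\coprod_cS_c\to S$. In that case the minimizing filtration is unique.
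\end{thm}

\begin{proof}
In view of Proposition \ref{P:C}, it remains to see that, if $\cX_T$ has a minimizing filtration $F$, then the inverse image in $T$ of each component $Z$ of each level set is open. By \ref{V:res}, only finitely many Hilbert functions occur on $S$. They are distinguished by their values at finitely many $\lambda$. So, by (F2), the set of points of $T$ with a given Hilbert function is open. This set maps into a single level set, and $Z$ is open in its level set.
\end{proof}

\begin{cor}\label{C:main}
(a) If $T$ is reduced, then $\cX_T$ has a minimizing filtration if and only if $\nvol$ is locally constant on $T$.

(b) If $T$ is locally noetherian, then $\cX_T$ has a minimizing filtration if and only if its restriction to $\Spec(\cO_{T,t}/\fm_t^j)$ has one for all $t\in T$ and all $j\ge1$.

(c) If $T$ is locally noetherian, the set of points at which an admissible filtration of $\cX_T$ is minimizing is open.
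\end{cor}

\begin{proof}
(a) A morphism from a reduced scheme factors through any locally closed subscheme that contains its image.

(b) Necessity is clear. For sufficiency, let $c=\nvol(t)$. By Krull's theorem the ideal of $S_c$ pulls back to zero in $\cO_{T,t}$, and hence near $t$.

(c) Let $F$ be minimizing at $t$, and let $Z$ be the component of a level set that contains the image of $t$. Near $t$ we are in the situation of \ref{V:setup}, and on a connected neighborhood of $t$ the filtration has Hilbert function $h$. By $(\star)$ it is minimizing on the inverse image of the open subset $C$ of $Q$.
\end{proof}

\begin{rem}
By the universal property, the subschemes $S_c$ commute with base change. Theorem \ref{T:main} and Corollary \ref{C:main}(c) are the two properties of a $\Theta$-stratum mentioned in the introduction.
\end{rem}

\section{The family of cones}\label{S:C}

\begin{voi}\label{V:cones}
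Let $F$ be a minimizing filtration of $\cX_T$. Locally on $T$ it is induced from a noetherian stratum, over which $\gr F$ is generated in degrees at most $N$. So $\Spec_T\gr F\to T$ is flat and of finite presentation. It has a section (the vertex) and, locally on $T$, a torus action given by the grading. By (F3), $\varphi$ induces a bracket of degree $-r$ with values in $\gr F\otimes\sigma^*L$.

By \ref{V:facts}(b) and Lemma \ref{L:bdry}, these data form a family of klt singularities $\gr\cX_T$ whose fibers are the stable degenerations of the fibers of $\cX_T$. Thus every stratum $S_c$ carries a canonical family of K-semistable log Fano cones, compatible with base change.

In the rest of this section we assume that $\Delta_s=0$ for all $s$ and that $T$ is locally noetherian.
\end{voi}

\begin{voi}\label{V:art}
Let $B$ be a local artinian ring over $T$, with residue field $K$. Let $R_B$ be the local ring of $X_B$ at the point of the section, and $R=R_B\otimes_BK$. Let $F$ be a filtration of $R_B$ that satisfies (F1) and (F2) and induces the minimizer on $R$. A bracket $\Psi$ on the $B$-algebra $R_B$ has \emph{order $\ge a$} if
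$$\Psi(F^{\mu_1},F^{\mu_2},\dots)\subset F^{a+\sum\mu_j}\quad\text{for all }\mu_j.$$
In that case it induces a bracket of degree $a$ on $\gr F$.

Let $\eps\ne0$ be an element of the maximal ideal of $B$ that is annihilated by this ideal, and put $B'=B/(\eps)$. By flatness, $\eps R_B\cong R$ and $\eps\gr F\cong R_0$.
\end{voi}

\begin{lem}\label{L:dev}
Suppose that the reduction of $\Psi$ over $B'$ has order $\ge a$, but $\Psi$ does not. Then $\Psi$ has order $\ge b$ for some $b<a$ such that the induced bracket of degree $b$ on $\gr F$ is $\eps\chi_0$, with $\chi_0$ a non-zero bracket of degree $b$ on $R_0$.
\end{lem}

\begin{proof}
Lift the elements $y_j$ of \ref{L:div}(i) to $Y_j\in F^{v(y_j)}$. By Nakayama's lemma their classes generate $\gr F$, and $F^\lambda$ is generated by the monomials in the $Y_j$ of weight at least $\lambda$. Hence, modulo any power of $I$, an element of $F^\lambda$ is a $B$-linear combination of such monomials.

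Each $F^\mu$ contains a power of $I$, and derivations are $I$-adically continuous. So, by the Leibniz rule, the condition ``order $\ge b$'' may be tested on the finitely many tuples formed from the $Y_j$. There is therefore a largest $b$ for which it holds, $b<a$, and the induced bracket of degree $b$ is not zero. This bracket vanishes modulo $\eps$, so it has the stated form.
\end{proof}

\begin{pro}\label{P:auto}
A filtration of $\cO_{X_T}$ that satisfies (F1) and (F2) and induces the minimizer on every fiber also satisfies (F3). So, in the absence of a boundary, the strata depend only on $\pi$ and $\sigma$.
\end{pro}

\begin{proof}
By (F2) and Krull's theorem it suffices to work over a local artinian ring $B$. We must show that $\varphi$ has order $\ge-r$. Over a field this is Lemma \ref{L:A}. If it holds over $B'$ and fails over $B$, Lemma \ref{L:dev} gives a non-zero $\chi_0\in M_r(R_0)$ of degree less than $-r$. But $\dv\varphi_0=0$ by Lemma \ref{L:bdry}, so $M_r(R_0)=R_0\varphi_0$ has no such element.
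\end{proof}

\begin{voi}\label{V:kol}
\emph{Koll\'ar's condition.} In moduli theory one requires all the reflexive powers of the relative canonical sheaf to be flat and to commute with base change. As the $r$-th power is invertible, it suffices to consider the negative powers, which are the sheaves of brackets. The condition can be tested over artinian rings (\cite{Ko}, Chapter 9), and we use it in that form: \emph{for every local artinian ring $B$ over $T$, every bracket on $R$ lifts to $R_B$.}

It implies that brackets lift from $R_{B'}$ to $R_B$. Indeed, a bracket that vanishes modulo $\eps$ is $\eps$ times a bracket on $R$. So, by induction on the length, lifts of the brackets on $R$ generate all the brackets over any such ring.
\end{voi}

\begin{lem}\label{L:lift}
For a klt singularity with $\Delta=0$, every non-zero homogeneous bracket on $R_0$ has the form $\ini\psi$ for a bracket $\psi$ on $R$.
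\end{lem}

\begin{proof}
The assertion is the surjectivity of linear maps that commute with field extension, so we may assume $K$ algebraically closed. Let $\rho$ be the Cartier index of $K_X$ at $x$ and $\theta$ a generator of $M_\rho(R)$. By Lemma \ref{L:bdry}, $\ini\theta$ generates $M_\rho(R_0)$. Setting $\theta=1$ and $\ini\theta=1$, we obtain rings
$$\widetilde R=\bigoplus_{0\le i<\rho}M_i(R),\qquad \widetilde R_0=\bigoplus_{0\le i<\rho}M_i(R_0).$$
The first is the index one cover, a klt singularity.

Its minimizer $\tilde v$ is invariant under the Galois group, by uniqueness. So $\gr_{\tilde v}\widetilde R=\bigoplus\gr_{\tilde v}M_i(R)$. This is a normal domain by \ref{V:facts}(b), finite of rank $\rho$ over its ring of invariants. Hence the restriction of $\tilde v$ to $R$ has volume $\vol(\tilde v)/\rho$. It has log discrepancy $1$, since the cover is \'etale in codimension one. By \ref{V:facts}(e) it equals $v$.

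If $0\ne\psi\in M_i(R)$, then $\psi^\rho=g\theta^i$ with $g\in R$, so $\tilde v(\psi)=v(g)/\rho=\ord\psi+i$. Thus $\psi\mapsto\ini\psi$ identifies $\gr_{\tilde v}\widetilde R$ with an $R_0$-subalgebra of $\widetilde R_0$. Both are finite and torsion-free of rank $\rho$ over $R_0$. The smaller one is normal, so they are equal. Multiplication by powers of $\theta$ gives the remaining indices.
\end{proof}

\begin{pro}\label{P:kol}
If $\cX_T$ satisfies Koll\'ar's condition and has a minimizing filtration, then $\gr\cX_T$ satisfies Koll\'ar's condition.
\end{pro}

\begin{proof}
We use the notation of \ref{V:art}. Let $\psi_0=\ini\psi$ be a non-zero homogeneous bracket on $R_0$, of index $i$ and degree $a$. It suffices to lift $\psi$ to a bracket of order $\ge a$ on $R_B$, since that bracket induces a lift of $\psi_0$ to $\gr F$.

By induction on the length there is such a lift over $B'$. By \ref{V:kol} it extends to a bracket $\Psi$ over $B$. If $\Psi$ does not have order $\ge a$, take $b$ and $\chi_0$ as in Lemma \ref{L:dev}. Write $\chi_0=\ini\chi$ by Lemma \ref{L:lift}, and replace $\Psi$ by $\Psi-\eps\chi$. This does not change the reduction over $B'$, and it increases the order strictly. The finitely generated graded module $M_i(R_0)$ has only finitely many degrees below $a$, so the process stops.
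\end{proof}

\section{The strata of a klt pair}\label{S:V}

\begin{voi}\label{V:pair}
Let $(X,\Delta)$ be a klt pair over an algebraically closed field $k$. Locally on $X$, the second projection $X\times X\to X$, with the diagonal section and the boundary $\Delta\times X$, is a family of klt singularities. Theorem \ref{T:main} therefore gives a canonical scheme structure $X_c$ on each level set of the local volume. The local pieces glue by the universal property.

The next result can be seen as an infinitesimal counterpart of the cone-splitting principle of metric geometry.
\end{voi}

\begin{pro}\label{P:split}
Let $x\in X_c$ be a closed point and $(X_0,\Delta_0)$ the stable degeneration of $x\in(X,\Delta)$. Then $(X_0,\Delta_0)\cong{\bf A}^d\times(Y,\Delta_Y)$ for some pair $(Y,\Delta_Y)$, where $d=\dim\fn$ is at least the embedding dimension of $X_c$ at $x$.
\end{pro}

\begin{proof}
A tangent vector $\tau:\fm\to k$ of $X_c$ gives a section of $X\otimes k[\eps]$ together with a minimizing filtration, and hence an element of $\cT$ (see \ref{V:T}). Since $F^{\lambda_1}=I$, its component $d_{\lambda_1}$ is $-\tau$. So the tangent space of $X_c$ lies in the image of a linear map from $\cT$. By \ref{P:rigid}(i) its dimension is at most $\dim\fn$.

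By Lemma \ref{L:neg}, evaluation at $o$ embeds $\fn$ as a graded subspace of the tangent space of $X_0$. So $\fn$ is a finite-dimensional nilpotent Lie algebra of locally nilpotent derivations. The unipotent group $U=\exp\fn\cong{\bf A}^d$ acts on $X_0$ and preserves $\Delta_0$.

Choose a homogeneous basis $D_1,\dots,D_d$ of $\fn$, and homogeneous $y_1,\dots,y_d\in\fm_0$ with $(D_iy_j)(o)=\delta_{ij}$. Give the variable $t_j$ the degree of $y_j$. The $R_0$-algebra endomorphism of $R_0[t_1,\dots,t_d]$ defined by
$$t_j\mapsto\exp\Big(\sum_i t_iD_i\Big)y_j$$
is graded, and it is the identity modulo $\fm_0+(t_1,\dots,t_d)^2$. So it is surjective, and hence bijective.

Geometrically, $(u,p)\mapsto(y(up),p)$ is an isomorphism $U\times X_0\to{\bf A}^d\times X_0$. Let $Y\subset X_0$ be defined by $y_1,\dots,y_d$. Taking the inverse image of $0\times X_0$, we see that the action map $U\times Y\to X_0$ is an isomorphism. The invariant divisor $\Delta_0$ is then pulled back from $Y$.
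\end{proof}

\begin{voi}\label{V:hyp}
Let $g\in k[q]=k[q_1,\dots,q_e]$, with $e\geq1$, and let $X\subset{\bf A}^{e+3}$ be the hypersurface defined by
$$P=xy+z^2+g(q).$$
It has dimension $n=e+2$. Its singularities are canonical, because the fibers of $X\to{\bf A}^e$ are smooth surfaces or quadric cones. We take $r=1$, and let $\varphi(f_1,\dots,f_n)$ be the Jacobian determinant of $(P,f_1,\dots,f_n)$. Let $W\subset X$ be the subscheme defined by $x,y,z$ and all the partial derivatives of $g$ of order at most three, including $g$ itself. Put $c=n^n/2$, and assume $W\neq\emptyset$.
\end{voi}

\begin{pro}\label{P:W}
The minimum of the local volume on $X$ is $c$, and $W$ is an open and closed subscheme of $X_c$.
\end{pro}

\begin{proof}
At a singular point of $X$ we have $x=y=z=g(q)=0$. The family $xy+z^2+sg(q)=0$, $s\in{\bf A}^1$, degenerates such a point to the product of a quadric cone and ${\bf A}^e$. That product has local volume $c$ by \ref{V:facts}(e). So $\nvol\ge c$ on all of $X$, by semicontinuity.

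To simplify the notation we multiply the indices of all filtrations by $n$. Let $b$ be the universal point of $W$. On $X\times W$ give weight $2$ to $x,y,z$ and weight $1$ to the $q_j-b_j$. The initial form of $P$ is $xy+z^2+g_4(q-b)$, where $g_4$ is the quartic term of the Taylor expansion. It is monic in $z$, so the weight filtration satisfies (F1) and (F2). The bracket $\varphi$ lowers weights by at most $(6+e)-4=n$, which is (F3).

On each fiber the initial form is irreducible, so the filtration is that of a divisorial valuation. In the original normalization this valuation has volume $n^n\cdot4/8=c$, and its log discrepancy is at most $1$ by Lemma \ref{L:A}. Hence it is the minimizer. So $W\subset X_c$ by Theorem \ref{T:main}.

Now let $B$ be an artinian quotient of the local ring of $X_c$ at a closed point of $W$. By Krull's theorem it suffices to show that $\Spec B\to X$ factors through $W$. By induction on the length we may assume this for $B'=B/(\eps)$, with $\eps$ as in \ref{V:art}. In coordinates centered at the given $B$-point,
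$$P=xy+z^2+g_{\ge4}(q)+\eps p.$$
Here $g_{\ge4}$ has order at least four, and $p$ is the sum of a linear form in $x,y,z$ and a polynomial in $q$ of degree at most three, with coefficients in $k$. We must prove that $p=0$.

Let $F$ be the minimizing filtration over $B$. By uniqueness it reduces to the weight filtration over $B'$. We have $q_j\in I=F^1$, and there are $\alpha,\beta,\gamma\in\fm$ such that $x-\eps\alpha$, $y-\eps\beta$ and $z-\eps\gamma$ lie in $F^2$. Substituting in $P=0$, we get
$$\eps(p+\alpha y+\beta x+2\gamma z)\in F^4.$$
By (F2), $p+\alpha y+\beta x+2\gamma z$ vanishes in $R/\fa_4$. This ring is the polynomial ring modulo the monomials of weight at least four. Every monomial of $\alpha y+\beta x+2\gamma z$ has degree at least two and involves $x$, $y$ or $z$. No monomial of $p$ is of this kind, and all of them have weight less than four. So $p=0$.
\end{proof}

\begin{exa}
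For the threefold $xy+z^2+q^m=0$, with $m\ge4$, the stratum of the singular point is $\Spec k[q]/(q^{m-3})$. So the family obtained by moving the marked point along the subscheme $\Spec k[q]/(q^{m-2})$ of the $q$-axis has constant local volume, but no simultaneous stable degeneration.
\end{exa}

\begin{cor}\label{C:murphy}
Every non-empty affine scheme of finite type over $k$ is isomorphic to the stratum of least local volume on an open subset of a hypersurface with canonical singularities.
\end{cor}

\begin{proof}
Let the scheme be defined by $f_1,\dots,f_m\in k[t_1,\dots,t_l]$, with $m\geq1$. Introduce new variables $u_i,u_i',u_i''$ and take
$$g=\sum_{i=1}^m\big(u_i^4+u_i'^4+u_i''^4+f_i(t)\,u_iu_i'u_i''\big).$$
The third derivatives of $g$ include $24u_i$, $24u_i'$, $24u_i''$ and $f_i$. All the other derivatives of order at most three lie in the ideal of the new variables. So $W$ is the given scheme. By Proposition \ref{P:W} it suffices to remove the closed set $X_c\setminus W$ from $X$.
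\end{proof}

\begin{thebibliography}{BHLX}

\bibitem[Bl]{Bl} H. Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849.

\bibitem[BHLX]{BHLX} H. Blum, D. Halpern-Leistner, Y. Liu and C. Xu, \emph{On properness of K-moduli spaces and optimal degenerations of Fano varieties}, Selecta Math. \textbf{27} (2021), no. 73.

\bibitem[BL]{BL} H. Blum and Y. Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

\bibitem[Ch]{Ch} Z. Chen, \emph{Stable degeneration of families of klt singularities with constant local volume}, arXiv:2405.19273.

\bibitem[HS]{HS} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

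\bibitem[JM]{JM} M. Jonsson and M. Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KP]{KP} S. Kov\'acs and Zs. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017), 959--1021.

\bibitem[Li]{Li} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LX]{LX} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018), 1--79.

\bibitem[LXZ]{LXZ} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

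\bibitem[No]{No} A. Nobile, \emph{Algorithmic equiresolution of possibly non-reduced families of singularities}, arXiv preprint, 2010.

\bibitem[O1]{O1} Y. Odaka, \emph{Stability theory over toroidal or Novikov type base and canonical modifications}, arXiv:2406.02489.

\bibitem[O2]{O2} Y. Odaka, \emph{On Sun-Zhang's theory of Fano fibrations -- weighted volumes, moduli and bubbling Fano fibrations}, arXiv:2506.14671.

\bibitem[Te]{Te} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016.

\bibitem[Xu]{Xu} C. Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. \textbf{191} (2020), 1003--1030.

\bibitem[XZ1]{XZ1} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ2]{XZ2} C. Xu and Z. Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2205.10915.

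\bibitem[XZ3]{XZ3} C. Xu and Z. Zhuang, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, with an appendix by H. Guenancia, arXiv:2606.02401.

\end{thebibliography}

\end{document}
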